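\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^{N-s}}

\title{Fractional eigenvalues and Cheeger sets in general and in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Cheeger inequality for the fractional $p$-Laplacian, valid in every open set, with a constant which tends to $1$ as $p$ goes to $1$. After normalization, the constant depends neither on the dimension nor on the order $s$. We deduce the limit of the first eigenvalue in every open set, and characterize the bounded sets for which it is the $s$-Cheeger constant. For Lipschitz sets we compute the next term of the expansion and show that the whole family of eigenfunctions converges. Finally, we prove that a bounded convex set has exactly one $s$-Cheeger set, which is convex. This answers a question of Brasco, Lindgren and Parini.
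\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aim and results of the paper}
Let $N\ge1$, $0<s<1$ and let $\Omega\subset\R^N$ be open and nonempty. For $1\le p<\infty$ we set
\[
[u]_{s,p}^p=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad
\lambda^s_{1,p}(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{[u]_{s,p}^p}{\|u\|_p^p}.
\]
The {\it $s$-perimeter} of a set is $P_s(E)=[1_E]_{s,1}$. It gives rise to two Cheeger constants,
\[
h_s(\Omega)=\inf_{E\subset\Omega}\frac{P_s(E)}{|E|}\qquad\mbox{and}\qquad h_s^*(\Omega)=\inf_{E\Subset\Omega}\frac{P_s(E)}{|E|},
\]
where $0<|E|<\infty$. A set attaining $h_s(\Omega)$ is an {\it $s$-Cheeger set}. Brasco, Lindgren and Parini proved in \cite[Theorems 7.1 and 7.2]{BLP} that, if $\Omega$ is bounded and Lipschitz, then
\begin{equation}\label{blp}
\lim_{p\to1^+}\lambda^s_{1,p}(\Omega)=h_s(\Omega),
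\end{equation}
and the first eigenfunctions converge along a subsequence. A version for torsion functions, under the same assumptions, is in \cite{BEMP}. The proof of \eqref{blp} is by compactness. It gives no rate, and for a general bounded set it only confines the limit points to $[h_s(\Omega),h_s^*(\Omega)]$.

In the local case the limit follows from Cheeger's inequality \cite{KF}, and more generally $p\,\lambda_{1,p}(\Omega)^{1/p}$ is nondecreasing in $p$, see \cite{Li}. Both facts come from H\"older's inequality applied to a power of a test function. This argument breaks down here, since $W^{s,p}$ does not embed in $W^{s,q}$ for $q<p$, even locally \cite{MS}. Fractional Cheeger inequalities have been obtained for simply connected planar sets with $p=2$ in \cite{BB}, and for $sp>N$ in \cite{CP}. For general open sets, Bozzola and Talluri \cite{BT} bound $\lambda^s_{1,p}$ and $h_s^*$ from both sides by capacitary inradii. Their bounds lose a multiplicative constant at $p=1$, so they do not identify the limit.

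Our main result is a nonlocal version of the monotonicity of \cite{Li}. We normalize the eigenvalue by
\begin{equation}\label{norm}
\Lambda_p(\Omega)=c_p\,\lambda^s_{1,p}(\Omega),\qquad c_p=s\,(1-s)\,2^{\frac{sp}{2}-1}\,\pi^{-\frac N2}\,\Gamma\Big(\frac{N+sp}{2}\Big).
\end{equation}
We prove that there is an {\it absolute} constant $\gamma$ such that, for every $N$, every $s$ and every open set,
\[
p\mapsto p^\gamma\,\Lambda_p(\Omega)^{1/p}\quad\mbox{ is nondecreasing on }[1,\infty)
\]
(Theorem \ref{teo:mono}). This contains a Cheeger inequality, and it gives
\begin{equation}\label{limit}
\lim_{p\to1^+}\lambda^s_{1,p}(\Omega)=h_s^*(\Omega)\qquad\mbox{for every open set }\Omega\subset\R^N
\end{equation}
(Theorem \ref{teo:lim}). The original formula \eqref{blp} can fail. For bounded $\Omega$ it holds {\it if and only if} some $s$-Cheeger set $E$ satisfies
\[
\HH(E^{(1)}\setminus\Omega)=0,
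\]
where $E^{(1)}$ is the set of points at which $E$ has density one (Theorem \ref{teo:iff}).

We then return to bounded Lipschitz sets, and show that
\[
\lambda^s_{1,p}(\Omega)=h_s(\Omega)+(p-1)\,\mathcal F(u_*)+o(p-1).
\]
Here $u_*$ is the unique minimizer of an entropy $\mathcal F$ among the solutions of the limit problem. The eigenfunctions converge to $u_*$ without passing to subsequences, and every $s$-Cheeger set is a superlevel set of $u_*$ (Theorem \ref{teo:exp}). For the selection of Cheeger sets by convex penalizations in the local case, see \cite{BCC}.

Thus the limit of the eigenfunctions is a multiple of a characteristic function exactly when the $s$-Cheeger set is unique. In the local case uniqueness holds in convex sets \cite{AC,CCN}. The nonlocal case was left open in \cite[Section 1.2]{BLP}, and we know of no later solution. We prove that {\it in a bounded convex set the $s$-Cheeger set is unique and convex}, for every $N$ and $s$ (Theorem \ref{teo:convex}).

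\subsection{Open problems}
We do not determine the best exponent $\gamma$, which is $1$ in the local statement of \cite{Li}. For a general open set we bound $\lambda^s_{1,p}-h_s^*$ from below by a multiple of $-(p-1)$, but we have no rate from above. We also do not know whether the whole family of eigenfunctions converges in a bounded set with irregular boundary.

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the setting. The monotonicity theorem is proved in Section \ref{sec:mono}, and the limit is studied in Section \ref{sec:lim}. Section \ref{sec:exp} contains the first order expansion, and Section \ref{sec:convex} deals with convex sets. Two appendices collect some technical lemmas.

\section{Some facts on fractional Sobolev spaces}\label{sec:prel}

We write
\[
\delta_\xi u(x)=u(x+\xi/2)-u(x-\xi/2),\qquad L(A,B)=\int_A\int_B\frac{dx\,dy}{|x-y|^{N+s}},
\]
so that $P_s(E)=2L(E,E^c)$. Functions on $\Omega$ are extended by zero. The space $\widetilde W^{s,p}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^N)$. By mollification, it contains every $u\in W^{s,p}(\R^N)$ with compact support in $\Omega$. If $\Omega$ is bounded and Lipschitz and $p>1$, it contains every $u\in W^{s,p}(\R^N)$ vanishing a.e. outside $\Omega$, see \cite[Theorem 1.4.2.2]{Gr}.

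We use the coarea formula and the translation estimate \cite[Lemmas 4.7 and A.1]{BLP},
\begin{equation}\label{coarea}
[u]_{s,1}=\int_0^\infty P_s(\{u>t\})\,dt\quad(u\ge0),\qquad\|\delta_\xi u\|_1\le C\,|\xi|^s\,[u]_{s,1},
\end{equation}
as well as the isoperimetric inequality \cite{FS}: for any ball $B$,
\begin{equation}\label{iso}
P_s(E)\ge P_s(B)\,(|E|/|B|)^{1-s/N}.
\end{equation}
The coarea formula and mollification give the known identity
\begin{equation}\label{l11}
\lambda^s_{1,1}(\Omega)=h_s^*(\Omega).
\end{equation}

Suppose that $\Omega$ is bounded. Then every minimizing sequence for $h_s(\Omega)$ has a subsequence converging in $L^1$ to an $s$-Cheeger set, see the proof of \cite[Proposition 5.3]{BLP}. For $p>1$, the value $\lambda=\lambda^s_{1,p}(\Omega)>0$ is attained by a {\it first eigenfunction} $u\in\widetilde W^{s,p}_0(\Omega)$, which we always take with $u\ge0$ and $\|u\|_p=1$. With $J(t)=|t|^{p-2}t$, it satisfies
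\begin{equation}\label{eq}
\iint\frac{J(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy=\lambda\int u^{p-1}\varphi\,dx,\qquad\varphi\in\widetilde W^{s,p}_0(\Omega).
\end{equation}

\begin{lm}
Let $|E|<\infty$ and set $g_E(y)=1_E(y)\int_{E^c}|y-z|^{-N-s}dz$, so that $\int g_E=P_s(E)/2$. For every measurable set $U$ and all balls $B_\rho=B_\rho(x)$ we have
\begin{gather}
|E\cap B_r|\,|B_r\setminus E|\le(2r)^{N+s}\int_{B_r}g_E,\label{g1}\\
P_s(E\cap U)\le2\int_Ug_E+2\,L(E\cap U,U^c),\label{g2}\\
\int_0^rL(E\cap B_\rho,B_\rho^c)\,d\rho\le Cr^{1-s}|E\cap B_r|,\qquad\int_0^rL(E\setminus B_\rho,B_\rho)\,d\rho\le Cr^{1-s}|E|,\label{g3}
\end{gather}
where $C=C(N,s)$.
\end{lm}
\begin{proof}
The first two estimates follow from the definitions. For \eqref{g3}, the integral of $|y-\cdot|^{-N-s}$ over the side of $\partial B_\rho$ not containing $y$ is at most $C\,\big||y-x|-\rho\big|^{-s}$. The integral of this function over $\rho\in(0,r)$ is at most $Cr^{1-s}$.
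\end{proof}

\section{A nonlocal Cheeger inequality}\label{sec:mono}

In this section all the constants $C,C_1,C_2$ are absolute. Let $Z,Z'$ be independent standard Gaussian vectors in $\R^N$, and set
\[
\tau=s\,(1-s),\qquad d\nu(r)=\tau\,\frac{dr}{r}\quad\mbox{on }(0,\infty).
\]
Integrating the density of $rZ$ against $r^{-sp}d\nu$, we get for every measurable $F\ge0$
\begin{equation}\label{gauss}
c_p\iint\frac{F(x,y)}{|x-y|^{N+sp}}\,dx\,dy=\int_0^\infty r^{-sp}\,\EE\int F\Big(x+\frac{rZ}2,x-\frac{rZ}2\Big)\,dx\,d\nu(r).
\end{equation}
This explains the normalization \eqref{norm}.

The first step shows that an eigenfunction and its translate have increments of the same sign, up to a small error, wherever their values are close. The idea of gaining differentiability from a comparison with translates is inspired by the $BV$ estimates of \cite{CSV} for nonlocal minimal surfaces.

\begin{lm}\label{lm:sign}
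Let $u$ be a first eigenfunction of a bounded open set $\Omega$, with $p>1$ and eigenvalue $\lambda$. For $z\in\R^N$ and $0<\eps<1$ we set
\[
v=u(\cdot+z),\qquad S_z=\{|u-v|\le\eps\min\{u,v\}\},\qquad a=u(x)-u(y),\qquad b=v(x)-v(y).
\]
Then
\[
\iint_{(S_z\times S_z)\cap\{ab\le0\}}\frac{|b|^p}{|x-y|^{N+sp}}\,dx\,dy\le6\,\eps\,\lambda.
\]
\end{lm}
\begin{proof}
Let $T_k(t)=\max\{-k,\min\{t,k\}\}$, $k(x)=\eps\min\{u(x),v(x)\}$ and $\varphi=T_k(u-v)$. Then $\varphi=\Phi(u,v)$, where $\Phi$ is Lipschitz on $[0,\infty)^2$ and vanishes on the axes. If $u_n\in C_0^\infty(\Omega)$ converges to $u$ in $W^{s,p}$, the functions $\Phi(|u_n|,v)$ have compact support in $\Omega$ and converge weakly to $\varphi$. Hence $\varphi\in\widetilde W^{s,p}_0(\Omega)$, and likewise $\varphi\in\widetilde W^{s,p}_0(\Omega-z)$. We subtract the equations \eqref{eq} for $u$ and $v$. Since $|\varphi|\le\eps\min\{u,v\}$, we get
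\[
\iint\frac{(J(a)-J(b))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy\le2\,\eps\,\lambda.
\]
For a given pair $(x,y)$, we replace both truncation levels by $\max\{k(x),k(y)\}$. This gives
\[
\varphi(x)-\varphi(y)=\theta\,(a-b)+e,\qquad0\le\theta\le1,\qquad|e|\le|k(x)-k(y)|\le\eps\max\{|a|,|b|\},
\]
with $\theta=1$ on $S_z\times S_z$. The term containing $e$ contributes at most $4\eps\lambda$ in absolute value, because $|J(a)-J(b)|\,|e|\le2\eps(|a|^p+|b|^p)$. Finally, $(J(a)-J(b))(a-b)$ is nonnegative, and it is at least $|b|^p$ when $ab\le0$.
\end{proof}

In the next two results, $u$ is a first eigenfunction of a bounded open set with $\Lambda_p=1$. With $\xi=rZ$ we define
\[
M(x)=\max\{u(x+\xi/2),u(x-\xi/2)\},\qquad G(x)=\frac{|\delta_\xi u(x)|}{r^s\,M(x)},\qquad m(r)=\EE\int\min\{G,1\}\,M^p\,dx,
\]
where $G=0$ if $M=0$. Observe that $G\le r^{-s}$ and $\EE\int M^p\,dx\le2$.

\begin{lm}\label{lm:decay}
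For every $0<\eps\le1/2$ there is a function $D\ge0$ with $\int_0^\infty D\,d\nu\le6\eps$ such that
\[
m(r)\le C^p\,\big(\eps+D(r)^{1/p}\big)\qquad\mbox{whenever }\ \eps^9\le r^\tau\le\eps^8.
\]
\end{lm}
\begin{proof}
We define $R$ by $R^\tau=\eps^6$ and set $k=R^s/\eps\le1/2$. For $r$ as in the statement we have $r\le R$, $(r/R)^{1-s}\le\eps^2$ and $(R^2/r)^s\le\eps^3$. Therefore
\begin{equation}\label{param}
\frac{k\,r}{R}\le\eps\,r^s\qquad\mbox{and}\qquad\frac{k\,R^s}{\eps}\le\eps\,r^s.
\end{equation}
Let $z=RZ'$ and let $\chi$ be the indicator of the event
\[
x\pm\xi/2\in S_z\qquad\mbox{and}\qquad\delta_\xi u(x)\,\delta_\xi u(x+z)\le0.
\]
For every $r>0$ we set $D(r)=r^{-sp}\,\EE\int|\delta_\xi u(x+z)|^p\,\chi\,dx$. Then $\int D\,d\nu\le6\eps$, by \eqref{gauss} and Lemma \ref{lm:sign}.

Let $O(x)$ be the maximum of $|u(y)-u(x)|$ over the four points $y=x\pm\xi/2$ and $y=x+z\pm\xi/2$. Each displacement $y-x$ has the law of $\rho Z$ for some $\rho\le2R$. Thus Lemma \ref{lm:modulus} gives
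\begin{equation}\label{osc}
\Big(\EE\int O^p\,dx\Big)^{1/p}\le C_1R^s.
\end{equation}
For $u(x)>0$ we also define
\[
w_x(y)=T_k\Big(\frac{u(x+y)}{u(x)}-1\Big),\qquad\beta=w_x(z+\xi/2)-w_x(z-\xi/2).
\]
By translation invariance, in the definition of $m(r)$ we can evaluate $G$ and $M$ at $x+z$. Where $O\ge k\,u(x)$ we have $M(x+z)\le2O/k$. Elsewhere $M(x+z)\le2u(x)$ and $\beta=\delta_\xi u(x+z)/u(x)$. It follows that
\begin{equation}\label{m1}
m(r)\le(2C_1\eps)^p+2^{p-1}\,r^{-s}\int\EE|\beta|\,u^p\,dx.
\end{equation}
We choose $\sigma=\sigma(x,\xi)\in\{-1,1\}$ with $\sigma\,\delta_\xi u(x)\ge0$, and write $|\beta|=\sigma\beta+2(\sigma\beta)_-$. We estimate the two terms separately.

The sign $\sigma$ does not depend on $z$. Hence
\[
\EE(\sigma\beta)\le\EE|f(rZ/2)-f(-rZ/2)|,\qquad\mbox{where }f(y)=\EE\,w_x(y+RZ').
\]
Since $|w_x|\le k$, differentiation of the Gaussian density shows that $f$ is $k/R$-Lipschitz. The function $\zeta\mapsto f(r\zeta/2)-f(-r\zeta/2)$ is then odd and $kr/R$-Lipschitz. By the Gaussian Poincar\'e inequality and \eqref{param}, we get $\EE(\sigma\beta)\le kr/R\le\eps r^s$.

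As for the second term, if $\sigma\beta<0$ then $\delta_\xi u(x)\,\delta_\xi u(x+z)\le0$. If moreover $O\le\eps u(x)/4$, then $x\pm\xi/2\in S_z$. Since $|\beta|\le\min\{2k,|\delta_\xi u(x+z)|/u(x)\}$, we obtain
\[
(\sigma\beta)_-\le\frac{|\delta_\xi u(x+z)|}{u(x)}\,\chi+\frac{8k}{\eps}\,\frac{O}{u(x)}.
\]
By H\"older's inequality, \eqref{osc} and \eqref{param},
\[
\int\EE(\sigma\beta)_-\,u^p\,dx\le r^sD(r)^{1/p}+8C_1\eps r^s.
\]
We insert both estimates in \eqref{m1} and conclude.
\end{proof}

We now consider the measure $d\mathfrak m=M^p\,dx\,d\mathbb P\,d\nu(r)$, where $\mathbb P$ is the law of $Z$. By \eqref{gauss} we have $\int G^p\,d\mathfrak m=1$. Although $\mathfrak m$ is infinite, a lower power of $G$ is integrable as well. This replaces the missing embedding.

\begin{prop}\label{prop:half}
We have $\int G^{p/2}\,d\mathfrak m\le C_2^p$.
\end{prop}
\begin{proof}
The region $r>1$ contributes at most $2\int_1^\infty r^{-sp/2}d\nu\le4$. For $r\le1$ we use $G^{p/2}\le G^p+\min\{G,1\}^{1/2}$ and the Cauchy--Schwarz inequality. Thus
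\[
\int G^{p/2}\,d\mathfrak m\le5+\int_0^1(2m)^{1/2}\,d\nu.
\]
The interval $\{e^{-8}\le r^\tau\le1\}$ has $\nu$-measure $8$, and $m\le2$. The rest of $(0,1)$ is covered by
\[
I_j=\{\eps_j^9\le r^\tau\le\eps_j^8\},\qquad\eps_j=e^{-\ell_j},\qquad\ell_j=(9/8)^j,\qquad j\ge0,
\]
and $\nu(I_j)=\ell_j\ge1$. Lemma \ref{lm:decay} and Jensen's inequality give
\[
\int_{I_j}m^{1/2}\,d\nu\le C^{p/2}\,\ell_j\Big(\eps_j^{1/2}+(6\eps_j/\ell_j)^{1/(2p)}\Big)\le4\,C^{p/2}\,\ell_j\,e^{-\ell_j/(2p)}\le\frac{32\,p^2\,C^{p/2}}{\ell_j}.
\]
It remains to sum over $j$.
\end{proof}

\begin{teo}[Monotonicity in $p$]\label{teo:mono}
There is an absolute constant $\gamma$ such that, for every $N\ge1$, $s\in(0,1)$ and every open set $\Omega\subset\R^N$,
\[
q^\gamma\,\Lambda_q(\Omega)^{1/q}\le p^\gamma\,\Lambda_p(\Omega)^{1/p},\qquad1\le q\le p<\infty.
\]
In particular, we have the Cheeger inequality
\begin{equation}\label{cheeger}
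\lambda^s_{1,p}(\Omega)\ge\frac{c_1^p}{c_p}\,\Big(\frac{h_s^*(\Omega)}{p^\gamma}\Big)^p.
\end{equation}
\end{teo}
\begin{proof}
By iteration, it is enough to treat the case $q<p\le2q$. Let $\Omega'\Subset\Omega$ be open. All the quantities $\Lambda_p^{1/p}$ are homogeneous of degree $-s$ under dilations, so we may assume that $\Lambda_p(\Omega')=1$. Let $u$ be a first eigenfunction of $\Omega'$. Then $u^{p/q}$ has compact support in $\Omega$ and unit $L^q$ norm, and
\[
|\delta_\xi(u^{p/q})|\le\frac pq\,M^{p/q-1}\,|\delta_\xi u|.
\]
By \eqref{gauss}, Proposition \ref{prop:half} and H\"older's inequality between the exponents $p/2$ and $p$,
\[
c_q\,[u^{p/q}]_{s,q}^q\le\Big(\frac pq\Big)^q\int G^q\,d\mathfrak m\le\Big(\frac pq\Big)^q\,C_2^{2(p-q)}.
\]
We may suppose that $C_2\ge1$. Since $p/q-1\le2\log(p/q)$, we get
\[
\Lambda_q(\Omega)^{1/q}\le(p/q)^\gamma\,\Lambda_p(\Omega')^{1/p},\qquad\gamma=1+4\log C_2.
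\]
The infimum of $\Lambda_p(\Omega')$ over $\Omega'\Subset\Omega$ is $\Lambda_p(\Omega)$, which proves the first claim. The choice $q=1$ and \eqref{l11} give \eqref{cheeger}.
\end{proof}

\section{The limit of the first eigenvalues}\label{sec:lim}

\begin{teo}[The limit in a general open set]\label{teo:lim}
For every open set $\Omega\subset\R^N$ and every $s\in(0,1)$,
\[
\lim_{p\to1^+}\lambda^s_{1,p}(\Omega)=h_s^*(\Omega).
\]
\end{teo}
\begin{proof}
The factor multiplying $h_s^*(\Omega)^p$ in \eqref{cheeger} is $1+O(p-1)$. This gives the liminf inequality. For $\varphi\in C_0^\infty(\Omega)$, the quotient $|\varphi(x)-\varphi(y)|/|x-y|^s$ is bounded by some constant $C$. Hence $[\varphi]_{s,p}^p\le C^{p-1}[\varphi]_{s,1}$, while $\|\varphi\|_p^p\to\|\varphi\|_1$. The limsup inequality follows from \eqref{l11}.
\end{proof}

To compare $h_s^*$ with $h_s$ we need to approximate sets from the inside. The next result is an instance of spectral synthesis, for which we refer to Netrusov's work as presented in \cite[Chapter 10]{AH}; see \cite{Sc} for a local analogue. We give a direct proof. Its first part is the boxing argument of \cite{PS}.

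\begin{prop}\label{prop:approx}
Let $\Omega$ be open and let $|E|+P_s(E)<\infty$. There exist sets $E_n\Subset\Omega$ with $1_{E_n}\to1_E$ in $W^{s,1}(\R^N)$ if and only if $\HH(E^{(1)}\setminus\Omega)=0$.
\end{prop}
\begin{proof}
{\it Necessity.} Let $A_n=E\setminus E_n$. Since $1_{A_n}=(1_E-1_{E_n})_+$, we have $|A_n|+P_s(A_n)\to0$. Every $x\in E^{(1)}\setminus\Omega$ is a density point of $A_n$. Thus it is the center of a ball $B$, of radius $r$, with $|A_n\cap B|=|B|/2$. These radii are bounded, and $r^{N-s}\le C\int_Bg_{A_n}$ by \eqref{g1}. By Vitali's covering lemma, the Hausdorff content $\HH_\infty(E^{(1)}\setminus\Omega)$ is at most $CP_s(A_n)$. Hence it vanishes.

{\it Sufficiency.} By \eqref{g2} with $U=B_\rho^c$ and by \eqref{g3}, we have $P_s(E\setminus B_\rho)\to0$ along a sequence $\rho\to\infty$. So we may assume that $E$ is bounded. The set $\Sigma=\overline E\setminus\Omega$ is compact, and $|E\cap\Sigma|=0$.

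Since $g_E\in L^1$, we have $r^{s-N}\int_{B_r(x)}g_E\to0$ as $r\to0$ for $\HH$-a.e. $x$, see \cite[Section 2.4.3]{EG}. By \eqref{g1} and the continuity of $r\mapsto|E\cap B_r(x)|$, at such points $E$ has density $0$ or $1$. Therefore $\Sigma=\bigcup_{j\ge0}\Sigma_j$, where $\HH(\Sigma_0)=0$ and
\[
\Sigma_j=\{x\in\Sigma:\ |E\cap B_r(x)|\le|B_r|/2\ \mbox{ for all }r\le1/j\},\qquad j\ge1.
\]
Fix $\eta>0$. We cover $\Sigma_0$ by open balls $B$ centered on $\Sigma_0$, with radii less than $\eta$ and $\sum L(B,B^c)\le\eta$. For $j\ge1$, we choose $r_j\le\min\{\eta,1/j\}$ so that the integral of $g_E$ over the $r_j$-neighborhood of $\Sigma$ is at most $2^{-j}\eta$. We then take a maximal $r_j/2$-separated subset of $\Sigma_j$. For each of its points $x$, by \eqref{g3} and \eqref{g1} there is $\rho\in(r_j/2,r_j)$ with
\[
L(E\cap B_\rho(x),B_\rho(x)^c)\le C\,r_j^{-s}\,|E\cap B_{r_j}(x)|\le C\int_{B_{r_j}(x)}g_E.
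\]
The balls $B_\rho(x)$ cover $\Sigma_j$, and the balls $B_{r_j}(x)$ have bounded overlap.

Let $U$ be the union of all the selected balls. It is open, it contains $\Sigma$, and $L(E\cap U,U^c)\le C\eta$. It also lies in the $\eta$-neighborhood of $\Sigma$. By \eqref{g2}, $|E\cap U|+P_s(E\cap U)\to0$ as $\eta\to0$. Since $E\setminus U\Subset\Omega$, the proof is complete.
\end{proof}

\begin{teo}[The range of validity of \eqref{blp}]\label{teo:iff}
Let $\Omega\subset\R^N$ be open.
\begin{enumerate}
\item If $\HH(\Omega^{(1)}\setminus\Omega)=0$, in particular if $\HH(\partial\Omega)=0$, then \eqref{blp} holds.
\item If $\Omega$ is bounded, then \eqref{blp} holds if and only if some $s$-Cheeger set $E$ of $\Omega$ satisfies $\HH(E^{(1)}\setminus\Omega)=0$.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{teo:lim}, \eqref{blp} is equivalent to $h_s^*(\Omega)=h_s(\Omega)$. Part (1) and the sufficiency in (2) then follow from Proposition \ref{prop:approx}.

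Conversely, suppose that $\Omega$ is bounded and that the two constants agree. There is a minimizing sequence $E_n\Subset\Omega$ for $h_s(\Omega)$ which converges, in $L^1$ and a.e., to an $s$-Cheeger set $E$. Thus $P_s(E_n)\to P_s(E)$. The functions $(1_{E_n}(x)-1_{E_n}(y))|x-y|^{-N-s}$ converge a.e., and their $L^1$ norms converge to that of the limit. By Scheff\'e's lemma, $1_{E_n}\to1_E$ in $W^{s,1}(\R^N)$. We conclude by Proposition \ref{prop:approx}.
\end{proof}

\begin{oss}
Let $\Omega=B\setminus\Sigma$, where $B$ is a ball and $\Sigma\subset B$ is compact with $|\Sigma|=0$. By \eqref{iso}, the only $s$-Cheeger set is $B$, up to null sets. Thus \eqref{blp} holds if and only if $\HH(\Sigma)=0$. For example, it fails for a Cantor set of dimension strictly between $N-s$ and $N$.
\end{oss}

\section{The first order expansion}\label{sec:exp}

In this section $\Omega$ is bounded and Lipschitz, $h=h_s(\Omega)=h_s^*(\Omega)$, and constants may depend on $N$, $s$ and $\Omega$. We denote by $u_p$ a first eigenfunction, and we set
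\[
\mathcal M=\big\{u\ge0:\ u=0\mbox{ outside }\Omega,\ \ \|u\|_1=1,\ \ [u]_{s,1}=h\big\}.
\]
By the coarea formula, $[u]_{s,1}\ge h\|u\|_1$ for every $u\in L^1(\Omega)$, and
\begin{equation}\label{levels}
P_s(\{u>\ell\})=h\,|\{u>\ell\}|\qquad\mbox{for every }u\in\mathcal M\mbox{ and a.e. }\ell>0.
\end{equation}
The functions in $\mathcal M$, and the functions $u_p$ for $p$ close to $1$, are uniformly bounded: see Theorem 3.3, the proof of Theorem 7.2 and Remark 7.3 in \cite{BLP}. They also have some extra differentiability.

\begin{lm}\label{lm:higher}
There exist $t\in(s,1)$, $p_0>1$ and $C$ such that $[u]_{t,1}\le C$ for every $u\in\mathcal M$ and for every $u=u_p$ with $1<p\le p_0$.
\end{lm}
\begin{proof}
We fix $p_0\in(1,1/s)$ so that $\|u_p\|_\infty$ and $\lambda^s_{1,p}(\Omega)$ are bounded for $p\le p_0$. If $u\in\mathcal M$, we let $p=1$. For $R\le1$, let $v$ be the convolution of $u$ with a standard mollifier supported in $B_R$, and let $e=v\,1_{\Omega^c}$. Then
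\[
\|u-v\|_p\le CR^s,\qquad\|\delta_\xi v\|_p\le\min\{\|\delta_\xi u\|_p,\ C|\xi|/R\}.
\]
The $R$-neighborhood of $\partial\Omega$ has measure at most $CR$, and $|v|+R|\nabla v|\le C$. Hence $\|e\|_p^p\le CR$, and $e$ is bounded in $BV$, uniformly in $R$. It follows that $\|\delta_\xi e\|_p^p\le C\min\{|\xi|,R\}$, and so $[e]_{s,p}^p\le CR^{1-sp}$. Since $v-e$ vanishes outside $\Omega$, the minimality of $u$ gives
\[
[v]_{s,p}\ge[u]_{s,p}\,\|v-e\|_p-[e]_{s,p}\ge[u]_{s,p}-CR^\alpha,\qquad\alpha=\min\{s,\,1/p_0-s\}.
\]
Thus $[u]^p_{s,p}-[v]_{s,p}^p\le CR^\alpha$. This difference is the integral of $(\|\delta_\xi u\|_p^p-\|\delta_\xi v\|_p^p)|\xi|^{-N-sp}$, which is nonnegative. Therefore, for $r\le1$,
\[
\int_{|\xi|<r}\frac{\|\delta_\xi u\|_p^p}{|\xi|^{N+sp}}\,d\xi\le CR^\alpha+C\Big(\frac{r^{1-s}}R\Big)^p.
\]
We choose $R=r^{(1-s)/2}$ and set $\alpha'=\alpha(1-s)/(2p_0)$. By H\"older's inequality,
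\[
\int_{r/2<|\xi|<r}\frac{\|\delta_\xi u\|_1}{|\xi|^{N+s}}\,d\xi\le Cr^{\alpha'}.
\]
A sum over dyadic values of $r$ gives the claim with $t=s+\alpha'/2$.
\end{proof}

Let $\mathcal K$ be the set of functions $u\ge0$ which vanish outside $\Omega$ and satisfy $\|u\|_1=1$ and $\|u\|_\infty+[u]_{t,1}\le C_0$. It is compact in $L^1$. Since $\|u_p\|_\infty^{1-p}\le\|u_p\|_1\le|\Omega|^{1-1/p}$, we have $\|u_p\|_1\to1$. Hence for $C_0$ large, $\mathcal K$ contains $\mathcal M$ and $\bar u_p=u_p/\|u_p\|_1$, for $p$ close to $1$. On $\mathcal K$ we define $\mathcal R_q(u)=[u]_{s,q}^q/\|u\|_q^q$ and
\[
\mathcal F(u)=\iint\frac{|u(x)-u(y)|}{|x-y|^{N+s}}\,\log\frac{|u(x)-u(y)|}{|x-y|^s}\,dx\,dy-[u]_{s,1}\int u\log u\,dx.
\]

\begin{lm}\label{lm:taylor}
The functionals $\mathcal R_1$ and $\mathcal F$ are continuous on $\mathcal K$ for the $L^1$ topology. For $q\ge1$ close to $1$,
\[
|\mathcal R_q(u)-\mathcal R_1(u)-(q-1)\,\mathcal F(u)|\le C\,(q-1)^2,\qquad u\in\mathcal K.
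\]
\end{lm}
\begin{proof}
Fix $q_0\in(1,t/s)$. For $u\in\mathcal K$ and $q\in[1/2,q_0]$, by \eqref{coarea} and H\"older's inequality,
\[
\int|\delta_\xi u|^q\,dx\le C\min\{|\xi|^t,1\}^{\min\{q,1\}}.
\]
The right-hand side is integrable against $|\xi|^{-N-sq}$. So $[u]_{s,q}^q$ and $\int u^q$ are uniformly bounded in this range. By dominated convergence, $\mathcal R_q$ is continuous on $\mathcal K$ for $q\in[1,q_0]$.

For $q\in[1,(1+q_0)/2]$, $X>0$ and $i\le2$ we have $X^q|\log X|^i\le C(X^{1/2}+X^{q_0})$, and $\int u^q$ is bounded away from zero. We can thus differentiate $\mathcal R_q(u)$ twice in $q$, with uniform bounds. The first derivative at $q=1$ is $\mathcal F(u)$, which gives the estimate. It also shows that $\mathcal F$ is a uniform limit of continuous functionals.
\end{proof}

\begin{teo}[Expansion and convergence of the eigenfunctions]\label{teo:exp}
Let $\Omega$ be open, bounded and Lipschitz. Then $\mathcal F$ has a unique minimizer $u_*$ on $\mathcal M$. As $p\to1^+$,
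\[
\lambda^s_{1,p}(\Omega)=h_s(\Omega)+(p-1)\,\mathcal F(u_*)+o(p-1),\qquad u_p\to u_*\ \mbox{ in }L^q(\Omega)\mbox{ for every }q<\infty.
\]
Moreover, up to null sets, every $s$-Cheeger set has the form $\{u_*>\ell\}$ or $\{u_*\ge\ell\}$.
\end{teo}
\begin{proof}
{\it The expansion.} Every $v\in\mathcal M$ is admissible for $\lambda^s_{1,p}(\Omega)$ if $p$ is close to $1$. By Lemma \ref{lm:taylor},
\[
\mathcal R_1(\bar u_p)+(p-1)\mathcal F(\bar u_p)-C(p-1)^2\le\lambda^s_{1,p}(\Omega)\le h+(p-1)\mathcal F(v)+C(p-1)^2.
\]
Since $\mathcal R_1\ge h$, every limit point of $\bar u_p$ in $\mathcal K$ belongs to $\mathcal M$ and minimizes $\mathcal F$ there. The expansion follows. By the uniform $L^\infty$ bound, the convergence of $u_p$ will follow from the uniqueness of the minimizer.

{\it Uniqueness.} The set $\mathcal M$ is convex. For $u,v\in\mathcal M$, the equality $[u+v]_{s,1}=[u]_{s,1}+[v]_{s,1}$ forces
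\begin{equation}\label{como}
(u(x)-u(y))\,(v(x)-v(y))\ge0\qquad\mbox{for a.e. }(x,y).
\end{equation}
Hence $d_u=|u(x)-u(y)|$ and $m_u=\min\{u(x),u(y)\}$ are affine functions of $u\in\mathcal M$. We multiply \eqref{levels} by $1+\log\ell$ and integrate in $\ell$. By Fubini's theorem,
\[
h\int u\log u\,dx=\iint\frac{(d_u+m_u)\log(d_u+m_u)-m_u\log m_u}{|x-y|^{N+s}}\,dx\,dy.
\]
With $\Psi(d,m)=d\log d+m\log m-(d+m)\log(d+m)$, we obtain
\begin{equation}\label{Fpsi}
\mathcal F(u)=\iint\frac{\Psi(d_u,m_u)-s\,d_u\log|x-y|}{|x-y|^{N+s}}\,dx\,dy,\qquad u\in\mathcal M.
\end{equation}
Both terms are absolutely integrable, by the bounds in Lemma \ref{lm:taylor}. By the log-sum inequality, $\Psi$ is convex on $[0,\infty)^2$, and strictly convex on every segment whose endpoints are linearly independent. So if $u$ and $v$ both minimize $\mathcal F$, the vectors $(d_u,m_u)$ and $(d_v,m_v)$ are linearly dependent for a.e. $(x,y)$. By \eqref{como} this gives $u(x)v(y)=u(y)v(x)$. Integrating in $y$, we get $u=v$.

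{\it Level sets.} Let $E$ be an $s$-Cheeger set, $v=1_E/|E|$ and $u=u_*$. We differentiate \eqref{Fpsi} along $(1-\theta)u+\theta v$ at $\theta=0^+$. By convexity, monotone convergence and minimality, the derivative of the integrand is finite a.e. On the other hand, it equals $-\infty$ on the two sets
\[
\{m_u=0,\ d_u>0,\ m_v>0\}\qquad\mbox{and}\qquad\{d_u=0,\ m_u>0,\ d_v>0\},
\]
which are therefore negligible. By \eqref{como}, $u(x)\ge u(y)$ for a.e. $(x,y)\in E\times E^c$, so $u$ does not vanish identically on $E$. Since the first set is negligible, $u>0$ a.e. in $E$. Since the second one is negligible, $u(x)>u(y)$ for a.e. $(x,y)\in E\times E^c$. The claim follows with $\ell=\operatorname{ess\,sup}_{E^c}u$.
\end{proof}

\begin{oss}
If $\Omega$ is replaced by $\rho\,\Omega$, the coefficient $\mathcal F(u_*)$ becomes $\rho^{-s}(\mathcal F(u_*)-s\,h\log\rho)$. So the rate of convergence in \eqref{blp} is exactly $p-1$ for all the dilates of $\Omega$, except one.
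\end{oss}

\section{The Cheeger set of a convex set}\label{sec:convex}

We need the Borell--Brascamp--Lieb theorem \cite{Bo,BL}, in the following form. Let $n>N$, and let $f:\R^N\to(0,\infty)$ be integrable with $f^{-1/n}$ convex. Then the measure $\mu=f\,dx$ satisfies
\begin{equation}\label{bbl}
\mu((1-t)A+tB)\ge\big[(1-t)\,\mu(A)^\kappa+t\,\mu(B)^\kappa\big]^{1/\kappa},\qquad\kappa=-\frac1{n-N},
\end{equation}
for $t\in[0,1]$ and all compact sets $A,B$ of positive measure. The concavity properties of fractional kernels were used by Chambolle, Novaga and Ruffini \cite{CNR} to prove that the fractional mean curvature flow preserves convexity. Here we apply \eqref{bbl} along a Minkowski interpolation between a Cheeger set and a convex hull. To obtain a strict inequality, we use the fact that these properties survive small perturbations of the kernel.

Let $K(x)=|x|^{-N-s}$ and $n=N+s/2$. We call $\phi\in C_0^\infty(\R^N\setminus\{0\})$ {\it admissible} if $|\phi|\le1$, $K+\phi>0$ and $(K+\phi)^{-1/n}$ is convex on $\R^N$. The function $K^{-1/n}=|x|^{(N+s)/n}$ is convex and has positive definite Hessian away from the origin. Therefore
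\begin{equation}\label{adm}
\mbox{for every }\phi\in C_0^\infty(\R^N\setminus\{0\}),\mbox{ both }\pm\eta\phi\mbox{ are admissible if }\eta>0\mbox{ is small}.
\end{equation}
For $j\ge1$ we set
\[
K_j=\min\{K,j\},\qquad\mu_j=K_j\,dx,\qquad\mu_j^\phi=\min\{K+\phi,j\}\,dx,\qquad a_j=\mu_j(\R^N).
\]
If $\phi$ is admissible, $\mu_j^\phi$ satisfies \eqref{bbl}. As $j\to\infty$ we have $a_j\to\infty$ and
\begin{equation}\label{muphi}
\mu_j^\phi(A)=\mu_j(A)+\int_A\phi\,dx+o(1),
\end{equation}
uniformly in $A$ and $\phi$, because the two densities involved differ only on $\{K\ge j-1\}$, by at most $2$.

Let $\Omega$ be bounded and $h=h_s(\Omega)$. For a fixed $\lambda>h$ we define $b_j=a_j/2-\lambda/4$ and
\[
\mathcal I_j(A)=2\int_A\int_{A^c}K_j(x-y)\,dx\,dy-\lambda|A|=4b_j|A|-2\int_A\mu_j(A-x)\,dx.
\]
These functionals increase to $\mathcal I(A)=P_s(A)-\lambda|A|$. By Fatou's lemma, $\mathcal I(A)\le\liminf\mathcal I_j(A_j)$ whenever $A_j\to A$ in $L^1$. For $D\subset A$ we have
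\begin{equation}\label{var}
\mathcal I_j(A)-\mathcal I_j(A\setminus D)=4\int_D\big(b_j-\mu_j(A-x)\big)\,dx+2\int_D\int_DK_j(x-y)\,dx\,dy.
\end{equation}

\begin{lm}\label{lm:trunc}
Let $E$ be an $s$-Cheeger set of $\Omega$. There exist compact sets $E^j\subset E$ such that
\[
|E\setminus E^j|\to0,\qquad\limsup_{j\to\infty}\mathcal I_j(E^j)\le\mathcal I(E),\qquad\mu_j(E^j-x)\ge b_j-\frac1j\quad\mbox{for every }x\in E^j.
\]
\end{lm}
\begin{proof}
The functional $\iint|f(x)-f(y)|K_j(x-y)\,dx\,dy-\lambda\int f$ is convex and continuous on $\{f\in L^2:0\le f\le1_E\}$, so it has a minimizer. By the layer cake formula, some level set $A_j$ of this minimizer minimizes $\mathcal I_j$ among the subsets of $E$. In particular $\mathcal I_j(A_j)\le\mathcal I(E)$. By \eqref{var} with $D=\{x\in A_j:\mu_j(A_j-x)<b_j\}$, we get $\mu_j(A_j-x)\ge b_j$ for a.e. $x\in A_j$.

For $i\le j$ we have
\[
\|1_{A_j}-1_{A_j}*K_i/a_i\|_1\le\frac{\mathcal I_j(A_j)+\lambda|A_j|}{a_i}\le\frac{P_s(E)}{a_i}.
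\]
For fixed $i$, the functions $1_{A_j}*K_i$ are bounded and equicontinuous. Hence $\{1_{A_j}\}$ is precompact in $L^1(E)$. Any limit set $A\subset E$ satisfies $(h-\lambda)|A|\le\mathcal I(A)\le\mathcal I(E)=(h-\lambda)|E|$, so $|A|=|E|$. Thus $|E\setminus A_j|\to0$.

It is now enough to take a compact set $E^j\subset\{x\in A_j:\mu_j(A_j-x)\ge b_j\}$ such that $|A_j\setminus E^j|\le1/(j\,(j+a_j))$.
\end{proof}

\begin{teo}[Uniqueness and convexity]\label{teo:convex}
Let $s\in(0,1)$ and let $\Omega\subset\R^N$ be open, bounded and convex. Then, up to null sets, $\Omega$ has exactly one $s$-Cheeger set, and this set is convex.
\end{teo}
\begin{proof}
Let $E$ and $F$ be $s$-Cheeger sets, possibly equal. By Lemma \ref{lm:density}, we can identify each of them with the support of its characteristic function, a compact subset of $\overline\Omega$. Let $H$ be the convex hull of $E\cup F$. Since $H\subset\overline\Omega$ and $|\partial\Omega|=0$, we have
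\begin{equation}\label{Hadm}
P_s(H)\ge h\,|H|.
\end{equation}
We will show that $|E|=|H|$. By symmetry $|F|=|H|$ as well, which proves the theorem. We argue by contradiction and assume that $|E|<|H|$.

{\it Step 1: the interpolation.} For $t\in[0,1]$ let $E_t=(1-t)E+tH$ and $V(t)=|E_t|$. By Lemma \ref{lm:mink}, these sets increase from $E$ to $H$, and $V$ is continuous. For $x\in E$, $y\in H$ and $z=(1-t)x+ty$ we set
\[
f_{t,x,y}=(1-t)\,1_{E-x}+t\,1_{H-y}-1_{E_t-z},\qquad\Delta(t)=\min_{x\in E,\,y\in H}\ \sup_{\phi\text{ admissible}}\int\phi\,f_{t,x,y}.
\]
The map $(t,x,y)\mapsto f_{t,x,y}$ is continuous with values in $L^1$, and $|\phi|\le1$. So the minimum exists, and $\Delta$ is continuous and nonnegative. If $\Delta(t)=0$, then by \eqref{adm} some $f_{t,x,y}$ vanishes a.e. For $0<t<1$ this forces $1_{E-x}=1_{H-y}$ a.e., which is excluded by $|E|<|H|$. The measure $dV$ is nonzero and has no atoms, hence
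\begin{equation}\label{pos}
\int_0^1\Delta\,dV>0.
\end{equation}

{\it Step 2: approximation.} Fix $\lambda>h$, and let $E^j$ and $F^j$ be given by Lemma \ref{lm:trunc}. From now on $j$ is large. Let $H^j$ be the convex hull of $E^j\cup F^j$, and set $E_t^j=(1-t)E^j+tH^j\subset E_t$ and $V_j(t)=|E^j_t|$.

By our choice of representatives, every ball centered on $E$ meets $E^j$ for $j$ large, and the same holds for $F$. So every interior point of $H$ has a neighborhood contained in $H^j$ for $j$ large. Consequently, for $t>0$, every point of $(1-t)E+t\operatorname{int}H$ eventually belongs to $E_t^j$. By Lemma \ref{lm:mink}, $V_j\to V$ pointwise on $[0,1]$. The convergence is uniform, since $V_j$ is monotone and $V$ is continuous. Thus
\begin{equation}\label{unif}
\sup_{0\le t\le1}|E_t\setminus E_t^j|\to0.
\end{equation}

{\it Step 3: a pointwise inequality.} By \eqref{bbl} and the convexity of $H^j$, the superlevel sets of $y\mapsto\mu_j(H^j-y)$ are convex. This function is at least $b_j-1/j$ on $E^j\cup F^j$, and therefore on $H^j$.

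Now take $z\in E_t^j$, and write $z=(1-t)x+ty$ with $x\in E^j$ and $y\in H^j$. In what follows, $o(1)$ is uniform in $t$, $x$, $y$ and in the admissible function $\phi$. By \eqref{muphi} and \eqref{unif},
\[
\mu_j^\phi(E^j-x)\ge b_j+\int_{E-x}\phi-o(1),\qquad\mu_j^\phi(H^j-y)\ge b_j+\int_{H-y}\phi-o(1).
\]
We apply \eqref{bbl} to $E_t^j-z=(1-t)(E^j-x)+t(H^j-y)$. Since $b_j\to\infty$, for bounded $\alpha$ and $\beta$ we have
\[
\big[(1-t)(b_j+\alpha)^\kappa+t\,(b_j+\beta)^\kappa\big]^{1/\kappa}=b_j+(1-t)\alpha+t\beta+O(1/b_j).
\]
This gives
\[
\mu_j^\phi(E_t^j-z)\ge b_j+(1-t)\int_{E-x}\phi+t\int_{H-y}\phi-o(1).
\]
We use \eqref{muphi} and \eqref{unif} once more, and take the supremum over $\phi$. We obtain a sequence $\eta_j\to0$ such that
\begin{equation}\label{point}
\mu_j(E_t^j-z)\ge b_j+\Delta(t)-\eta_j\qquad\mbox{for all }t\in[0,1],\ z\in E_t^j.
\end{equation}

{\it Step 4: conclusion.} Let $t'<t$. By \eqref{var} with $A=E_t^j$ and $D=E_t^j\setminus E_{t'}^j$, and by \eqref{point},
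\[
\mathcal I_j(E_t^j)-\mathcal I_j(E_{t'}^j)\le-4\,(\Delta(t)-\eta_j)\,(V_j(t)-V_j(t'))+2j\,(V_j(t)-V_j(t'))^2.
\]
We sum over a partition of $[0,1]$ and let its mesh go to zero, with $j$ fixed. The quadratic terms disappear, because $V_j$ is continuous by Lemma \ref{lm:mink}. Hence
\[
\mathcal I_j(H^j)\le\mathcal I_j(E^j)-4\int_0^1(\Delta-\eta_j)\,dV_j.
\]
Letting $j\to\infty$, we get
\[
P_s(H)-\lambda|H|\le P_s(E)-\lambda|E|-4\int_0^1\Delta\,dV.
\]
The last integral does not depend on $\lambda$. As $\lambda$ decreases to $h$, \eqref{pos} gives $P_s(H)<h|H|$, which contradicts \eqref{Hadm}.
\end{proof}

\begin{coro}
Let $\Omega$ be open, bounded and convex, and let $E$ be its $s$-Cheeger set. As $p\to1^+$, we have $u_p\to1_E/|E|$ in $L^q(\Omega)$ for every $q<\infty$, and
\[
\lambda^s_{1,p}(\Omega)=h_s(\Omega)-(p-1)\,\frac{2s}{|E|}\int_E\int_{E^c}\frac{\log|x-y|}{|x-y|^{N+s}}\,dx\,dy+o(p-1).
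\]
\end{coro}
\begin{proof}
The set $\Omega$ is Lipschitz. By \eqref{levels} and Theorem \ref{teo:convex}, $\mathcal M=\{1_E/|E|\}$. We apply Theorem \ref{teo:exp} and \eqref{Fpsi}, observing that $\Psi$ vanishes on the axes.
\end{proof}

\appendix

\section{Gaussian increments}

\begin{lm}\label{lm:modulus}
Let $p\ge1$ and let $u\in W^{s,p}(\R^N)$ satisfy $c_p[u]_{s,p}^p=1$. Then
\[
\omega(r):=\big(\EE\,\|\delta_{rZ}u\|_p^p\big)^{1/p}\le15\,r^s\qquad\mbox{for every }r>0.
\]
\end{lm}
\begin{proof}
By Minkowski's inequality, $\omega$ is an even subadditive function on $\R$. By \eqref{gauss},
\[
\int_0^\infty\omega(\rho)^p\rho^{-1-sp}\,d\rho=\frac1\tau.
\]
If $s\le1/2$, we take the norm of $\omega(r)\le\omega(\rho)+\omega(\rho+r)$ in $L^p((r,\infty),\rho^{-1-sp}d\rho)$. This gives
\[
\omega(r)\,r^{-s}\le(1+2^{s+1/p})\,(sp/\tau)^{1/p}\le5\,(2p)^{1/p}\le15.
\]
If $s>1/2$, let $r_j=2^{-j}r$. We average $\omega(r_j)\le\omega(\rho)+\omega(r_j-\rho)$ over the disjoint intervals $I_j=(r_j/3,2r_j/3)$, and use $\omega(r)\le2^j\omega(r_j)$. We get
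\[
2^{-j(1-s)p}\,\frac{\omega(r)^p}{r^{sp}}\le\frac{\omega(r_j)^p}{r_j^{sp}}\le3\cdot2^p\int_{I_j}\omega(\rho)^p\rho^{-1-sp}\,d\rho.
\]
Since $\sum_{j\ge0}2^{-j(1-s)p}\ge1/((1-s)p)$, summation gives $\omega(r)\,r^{-s}\le2\,(6p)^{1/p}\le12$.
\end{proof}

\section{Two geometric lemmas}

The first lemma is the usual density estimate, as in \cite[Section 4]{CRS}.

\begin{lm}\label{lm:density}
An $s$-Cheeger set $E$ of a bounded open set coincides a.e. with the support of $1_E$.
\end{lm}
\begin{proof}
It is enough to show that a point $x$ where $E$ has density zero lies outside the support. Let $h$ be the $s$-Cheeger constant and $W(\rho)=|E\cap B_\rho|$, where $B_\rho=B_\rho(x)$. We have $P_s(E\setminus B_\rho)\ge h|E\setminus B_\rho|$ and
\[
P_s(E\cap B_\rho)+P_s(E\setminus B_\rho)=P_s(E)+4\,L(E\cap B_\rho,E\setminus B_\rho).
\]
Together with \eqref{iso}, these give
\[
c\,W(\rho)^{1-s/N}\le h\,W(\rho)+4\,L(E\cap B_\rho,B_\rho^c).
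\]
For $r\le1$, set $r_i=r(1+2^{-i})/2$ and $y_i=W(r_i)/r^N$. We integrate over $\rho\in(r_{i+1},r_i)$ and use \eqref{g3}. This yields $y_{i+1}^{1-s/N}\le C\,2^i\,y_i$, with $C$ independent of $r$. If $r$ is small then $y_0$ is small, so $y_i\to0$ by the standard iteration lemma \cite[Lemma 7.1]{Gi}. Thus $W(r/2)=0$.
\end{proof}

\begin{lm}\label{lm:mink}
Let $H$ be compact and convex with nonempty interior, and let $A\subset H$ be compact and nonempty. The sets $A_t=(1-t)A+tH$ increase with $t\in[0,1]$, and $t\mapsto|A_t|$ is continuous. For $t>0$, the set $A_t^\circ=(1-t)A+t\operatorname{int}H$ has full measure in $A_t$.
\end{lm}
\begin{proof}
For $t'<t$ we have $(1-t')A+t'H\subset(1-t)A+(t-t')H+t'H=A_t$. Every point of $A_t$ lies in a translate of $tH$ whose interior is contained in $A_t^\circ$. Hence it is not a density point of $A_t\setminus A_t^\circ$, and this set is negligible.

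By compactness, $\bigcap_{t''>t}A_{t''}=A_t$, which gives continuity from the right. If $z=(1-t)x+ty$ with $x\in A$ and $y\in\operatorname{int}H$, then $(z-(1-t')x)/t'\in H$ for $t'$ close to $t$. So $A_t^\circ\subset\bigcup_{t'<t}A_{t'}$, which gives continuity from the left.
\end{proof}

\end{document}
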